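# Which nonlinear parametric models are suitable for Granger causality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model used to evaluate Granger causality should ignore a series that is independent of the target. We find the largest class of linearly parametrized models with this property for stationary series. It consists of the product terms proposed earlier together with telescoping terms. We then treat nonlinearly parametrized models trained to a local minimum, and prove that this structure remains necessary in an infinitesimal form. For neural networks with weight decay, we characterize the drivers that are uniformly eliminated: their lag vector must be stationary for a contracting linear stochastic differential equation. For a model of order one these are exactly the Gaussian, Pearson IV and inverse gamma laws. Every other law of finite variance gives a single tanh unit a spurious local minimum.

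## I. INTRODUCTION

Granger's definition [1] makes causality between two signals a matter of prediction, so the answer depends on the regression model. A minimal requirement is that the fitted predictor should not change when an independent series is added to its inputs. Ancona, Marinazzo and Stramaglia [2] asked for the most general nonlinear models of this kind. Sufficient conditions were found in [3], which left open the effect of regularization and of other losses. Marinazzo, Pellicoro and Stramaglia [4] built from them a universal radial basis function (RBF) model with product terms, and described models with such terms as the largest suitable class. Kernel methods followed [5].

All these models are linear in their parameters. Current methods instead train a neural network and read causality from its input weights [6], and training can only be expected to reach a local minimum. The guarantees we know for all such minima assume that the irrelevant input is Gaussian [7–9]. The strongest, due to Tsikouras et al. [8], covers any smooth network with weight decay. Here we obtain necessary and sufficient conditions in both settings. In particular, we extend the result of [8] to the largest class of input laws for which a bound of its type holds.

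Let $\{x_t\}$ (the target) and $\{y_t\}$ (the driver) be stationary series, and let $m$ be the order of the model. Write
$$x=x_t,\qquad X=(x_{t-1},\dots,x_{t-m}),\qquad Y=(y_{t-1},\dots,y_{t-m}),$$
and let $\nu$ be the law of $Y$. Throughout, the two series are independent and prediction errors are expectations. For a predictor $f(X,Y)$ put $\bar f(X)=\int f(X,Y)\,d\nu(Y)$. Independence gives
$$E(x-f)^2=E(x-\bar f)^2+E(f-\bar f)^2. \tag{1}$$

We begin with fixed features. The restricted model $\mathcal V$ is a finite-dimensional space of continuous functions of $X$ containing the constants. The full model $\mathcal W\supset\mathcal V$ is a linear space of continuous functions of $(X,Y)$. Their optimal errors are $\epsilon_x$ and $\epsilon_{xy}$. Let $Y'$ and $Y''$ denote the first and the last $m-1$ entries of $Y$, and consider functions
$$f(X,Y)=\sum_i\varphi_i(X)\Gamma_i(Y)+u(X,Y')-u(X,Y''),\qquad \varphi_i\in\mathcal V, \tag{2}$$
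where the sum is finite and $\Gamma_i,u$ are continuous. The models of [3,4] have $u=0$.

**Theorem 1.** *One has $\epsilon_{xy}=\epsilon_x$ for all pairs of independent bounded stationary series if and only if every $f\in\mathcal W$ has the form (2).*

For $m\ge2$ this class is strictly larger than that of [4]. For example, it contains $g(X)(y_{t-1}-y_{t-2})$ for every continuous $g$. The proof uses Livšic's periodic orbit argument [10]. Periodic series are made stationary by a uniform random phase.

**Lemma 1.** *If a continuous $f$ satisfies $\bar f\in\mathcal V$ for every periodic driver, then $f$ has the form (2).*

*Proof.* Choose a basis $\varphi_i$ of $\mathcal V$ and points $X^j$ with $\varphi_i(X^j)=\delta_{ij}$. Put $\Gamma_i(Y)=f(X^i,Y)$ and $F=f-\sum_i\varphi_i\Gamma_i$. For a periodic driver, $\bar F$ lies in $\mathcal V$ and vanishes at all $X^j$, so $\bar F=0$.

Regard $Y$ as an edge from $Y''$ to $Y'$ in the graph whose vertices are $(m-1)$-tuples. Closed paths correspond to periodic series, so $F(X,\cdot)$ sums to zero on them. Two paths with the same endpoints can be closed by the same return path, and therefore have equal sums. Let $u(X,Z)$ be the sum along the path of $m-1$ steps from $0$ to $Z$. Then $F=u(X,Y')-u(X,Y'')$. ∎

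*Proof of Theorem 1.* Since $Y'$ and $Y''$ have the same law, (2) implies $\bar f\in\mathcal V$. Then (1) gives $\epsilon_{xy}=\epsilon_x$.

Conversely, suppose that some $f\in\mathcal W$ is not of the form (2). By Lemma 1, $\bar f\notin\mathcal V$ for some periodic driver. Choose a finite set $S\subset\mathbb R$, with mean $s_0$ and variance $\sigma^2>0$, such that $\bar f$ agrees with no element of $\mathcal V$ on $S^m$. Let $e\ne0$ be the component of $\bar f$ orthogonal to $\mathcal V$ under the uniform law on $S^m$. For small $\tau>0$, take as target the stationary chain on $S$ with transition probabilities
$$p(x\mid X)=\frac{1+\tau e(X)(x-s_0)}{|S|}.$$
Its regression function is $s_0+\tau\sigma^2e(X)$, and the law of $X$ tends to the uniform law as $\tau\to0$. The best restricted predictor $f_0$ therefore satisfies
$$E[(x-f_0)f]=E[(x-f_0)\bar f]=\tau\sigma^2\big(\|e\|^2+o(1)\big)\ne0.$$
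Adding a small multiple of $f$ to $f_0$ lowers the error. ∎

Models of the form (2) remain suitable when their centers, widths or other inner parameters are trained. Indeed, the linear weights can always move $f$ toward $\bar f$, and by (1) the error then decreases at rate $2E(f-\bar f)^2$. Hence $f=\bar f$ at every stationary point.

We now turn to a general model $f_\theta$, $\theta\in\mathbb R^p$, and assume that $Y$ has finite variance. The model and its first two $\theta$-derivatives are assumed continuous, with the $k$th derivative ($k=0,1,2$) of size $O((1+|X|+|Y|)^k)$, locally uniformly in $\theta$. A local minimum of the error is *nondegenerate* if its Hessian is positive definite, and *spurious* if $f_\theta\neq\bar f_\theta$. A nondegenerate minimum survives any perturbation that is small in $C^2$, such as a weak smooth penalty.

Counterexamples will use *trial targets*. For these, $X$ is standard Gaussian and $x=h(X)+\xi$, with $h\in C_c^\infty$ and $\xi$ independent standard Gaussian noise. The error is
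$$R(\theta)=Ex^2-2E[h\bar f_\theta]+Q(\theta),\qquad Q(\theta)=Ef_\theta^2. \tag{3}$$

Trial targets can be replaced by genuine time series. For small $\tau$, the recursion $x_t=\tau h(X)+\xi_t$ has a stationary solution by contraction, and $|x_t-\xi_t|\le\tau\sup|h|$. The error of $\tau f_\theta$ on this series is $1+\tau^2E(h-f_\theta)^2$. As $\tau\to0$, the last expectation converges locally in $C^2$ to its value for Gaussian $X$. Every nondegenerate minimum found below thus gives one for a stationary series, after rescaling the output.

At a fixed $\theta$, consider the operators
$$\mathcal L=\sum_jv_j\partial_j+\sum_{j,l}\Sigma_{jl}\,\partial_j\partial_l,\qquad \Sigma\succeq0, \tag{4}$$
where $\partial_j=\partial/\partial\theta_j$. We call $\mathcal L$ *neutral* if $\mathcal L\bar f=0$ for all $X$. Note that
$$\mathcal LQ=2E[f\,\mathcal Lf]+2\sum_{j,l}\Sigma_{jl}E[\partial_jf\,\partial_lf]. \tag{5}$$

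**Theorem 2.** *The point $\theta$ is a nondegenerate local minimum for some trial target if and only if every neutral $\mathcal L$ satisfies $\mathcal LQ\ge0$, with strict inequality when $\Sigma\ne0$.*

*Proof.* At a stationary point, a neutral operator gives $\mathcal LQ=\mathcal LR=\operatorname{tr}(\Sigma\nabla^2R)$. This proves necessity.

As $h$ varies, the pairs $(\nabla R,\nabla^2R)$ fill an affine set. Suppose that it misses the relatively open convex set $\{(0,H):H\succ0\}$. By [11, Theorem 11.2], some linear functional $(v,\Sigma)$ equals a constant $\kappa$ on the first set and exceeds $\kappa$ on the second. The latter property gives $\Sigma\succeq0$ and $\kappa\le0$, with $\kappa<0$ if $\Sigma=0$. By (3), the former says that $\mathcal L$ is neutral and $\mathcal LQ=\kappa$. This violates the stated condition. ∎

Choosing the labels so as to create a local minimum is an idea used for finite samples in [12]. The exact criterion above shows that the structure (2) cannot be avoided.

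**Theorem 3.** *Suppose that $f_\theta$ depends on $Y$ and that the functions $\partial_jf_\theta$ are linearly independent. Then at least one of the following holds.*

*(i) For some finitely valued stationary driver and some trial target, $\theta$ is a spurious nondegenerate minimum.*

*(ii) For some operator (4), the function $\mathcal Lf_\theta$ depends on $Y$ and has the form (2). Here the $\varphi_i$ are linear combinations of first and second $\theta$-derivatives of $f$ evaluated at finitely many values of $Y$.*

*Proof.* We use the maximal rank argument for locally linearly dependent operators [13]. On the linear space of operators (4), with $\Sigma$ now any symmetric matrix, define $K_\nu\mathcal L=\int\mathcal Lf\,d\nu$. Among finite mixtures of periodic drivers, choose $\nu$ maximizing the rank of $K_\nu$. Mixing in a little of another such law cannot lower the rank. We may therefore assume that $f\neq\bar f$ and that the $\partial_jf$ are linearly independent in $L^2$.

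If (i) fails, some neutral $\mathcal L$ violates the condition of Theorem 2. By (5), $\mathcal Lf\not\equiv0$. Since its $\nu$-average is zero, $\mathcal Lf$ depends on $Y$.

Let $\varphi_i=K_\nu\mathcal L_i$ be a basis of the range of $K_\nu$, let $\nu'$ be periodic, and put $\nu_\tau=(1-\tau)\nu+\tau\nu'$. Then $K_{\nu_\tau}\mathcal L_i\to\varphi_i$ as $\tau\to0$, while $K_{\nu_\tau}\mathcal L=\tau K_{\nu'}\mathcal L$. Maximality of the rank forces $K_{\nu'}\mathcal L\in\operatorname{span}\{\varphi_i\}$. Lemma 1 now gives (ii). ∎

Our first application concerns networks of arbitrary width $n$,
$$f=d+\sum_{j=1}^nc_j\tanh z_j,\qquad z_j=a_j\cdot X+B_j\cdot Y+b_j. \tag{6}$$

**Corollary.** *Almost every choice of weights in (6) is a spurious nondegenerate minimum for some finitely valued stationary driver and some trial target.*

*Proof.* Assume that all $c_j,a_j,B_j$ are nonzero and that no $a_j$ is a rational multiple of another. We have
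$$\mathcal Lf=v_0+\sum_j\big(v_j\tanh z_j+\beta_j\tanh'z_j+q_j\tanh''z_j\big),$$
with $\beta_j$ affine and $q_j$ quadratic in $(X,Y)$. Suppose that $\mathcal Lf$ has the form in (ii). Its averages over periodic drivers are then meromorphic functions of $X\in\mathbb C^m$ with poles in a fixed countable family of hyperplanes.

Take a driver of period $2m$, with lag vectors $Y^1,\dots,Y^{2m}$. The term with indices $(j,l)$ can have poles only on the hyperplanes
$$a_j\cdot X+B_j\cdot Y^l+b_j\in i\pi(\mathbb Z+\tfrac12).$$
For almost every such driver, these hyperplanes lie outside the fixed family and differ from those of all other terms. So each term must be regular on them. The triple poles force $q_j(\cdot,Y^l)$ to vanish on infinitely many parallel hyperplanes, hence identically. Since $Y^l$ is generic, $q_j=0$. The double poles then give $\beta_j=0$, and the simple poles give $v_j=0$.

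Thus $\mathcal Lf$ is constant, which excludes (ii). The same argument with $\Sigma=0$ and $\mathcal Lf=0$ shows that the $\partial_jf$ are linearly independent. Theorem 3 applies. ∎

Such networks cannot be suitable for all drivers, and our second application identifies the drivers that networks do eliminate. A *network* is now any predictor $g(X,BY+b)$ with $B\in\mathbb R^{k\times m}$ and $b\in\mathbb R^k$. The function $g$ may contain any number of further trained layers. With a loss $\ell$ and weight decay $\lambda>0$, the objective is
$$R(B,b)=\int r(By+b)\,d\nu(y)+\lambda\|B\|^2,\qquad r(u)=E\,\ell\big(x,g(X,u)\big), \tag{7}$$
where $\|\cdot\|$ is the Frobenius norm. We assume only that $r$ is $C^2$ with bounded second derivatives. Let $G=|\nabla R|$, and let $\eta\ge0$ be the negative part of the smallest eigenvalue of $\nabla^2R$, with derivatives taken in $(B,b)$. Both vanish at any local minimum in all the parameters.

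Consider the generators
$$\mathcal A\rho(y)=(Ay+\alpha)\cdot\nabla\rho+\tfrac12\sum_i(C_iy+\gamma_i)^{T}\,\nabla^2\rho\,(C_iy+\gamma_i), \tag{8}$$
and put
$$\Lambda=A+A^T+\sum_iC_iC_i^T.$$
We say that $\mathcal A$ *preserves* $\nu$ if $\int\mathcal A\rho\,d\nu=0$ for all $\rho\in C_c^\infty$. By truncation and smoothing, this identity extends to all $\rho\in C^2$ with bounded second derivatives. It expresses the stationarity of $\nu$ for the auxiliary linear equation
$$dZ=(AZ+\alpha)\,d\tau+\sum_i(C_iZ+\gamma_i)\,dW_i.$$
We call $\mathcal A$ *contracting* if $\Lambda\prec0$.

**Theorem 4.** *For a law $\nu$ with finite variance, the following are equivalent.*

*(a) There is a constant $K$, depending only on $\nu$, such that*
$$\lambda\|B\|\le K\big(G+\eta\|B\|\big) \tag{9}$$
*for all networks, losses, targets, $\lambda>0$ and $(B,b)$.*

*(b) Inequality (9) holds with some $K$ for the single radial unit $g(X,u)=e^{-|X-u|^2}$, with squared loss, $\lambda=1$ and all trial targets.*

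*(c) Some contracting generator (8) preserves $\nu$.*

*Proof.* To a generator and a point $(B,b)$, associate the operator (4) with
$$v=(BA,B\alpha),\qquad \Sigma=\tfrac12\sum_iw_iw_i^T,\qquad w_i=(BC_i,B\gamma_i). \tag{10}$$
With $\rho(y)=r(By+b)$, the chain rule gives
$$\mathcal LR=\int\mathcal A\rho\,d\nu+\lambda\operatorname{tr}(B\Lambda B^T). \tag{11}$$

(c)⇒(a). Rescale $\mathcal A$ so that $\Lambda\preceq-2I$. The integral in (11) vanishes, so
$$2\lambda\|B\|^2\le-\mathcal LR\le|v|G+\eta\operatorname{tr}\Sigma.$$
By (10), $|v|\le2K\|B\|$ and $\operatorname{tr}\Sigma\le2K\|B\|^2$ for a constant $K$ depending only on $\mathcal A$. This gives (9).

(a)⇒(b) is immediate.

(b)⇒(c). Fix $b=0$ and an invertible $B$ with $\|B\|=1$. The sum $G+\eta$ is the maximum of $-\mathcal LR$ over the compact convex set
$$|v|\le1,\qquad \Sigma\succeq0,\qquad \operatorname{tr}\Sigma\le1.$$
It is at least $1/K$ for every $h$, and $(\nabla R,\nabla^2R)$ is affine in $h$. The minimax theorem [11, Corollary 37.3.2] therefore gives a single $\mathcal L$ in this set with $\mathcal LR\le-1/K$ for all $h$. An affine function of $h$ that is bounded above is constant, so $\mathcal L$ is neutral.

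Since $B$ is invertible, $\mathcal L$ has the form (10) for some generator $\mathcal A$. Neutrality says that the tempered distribution $\mathcal A^*\nu$ has zero convolution with a Gaussian. Taking Fourier transforms gives $\mathcal A^*\nu=0$. By (11), we have found a generator preserving $\nu$ with
$$\operatorname{tr}(B\Lambda B^T)\le-1/K,\qquad \|BA\|\le1. \tag{12}$$

The matrices $\Lambda$ of the generators preserving $\nu$ form a convex cone. If none is negative definite, separation gives $P\succeq0$ with $\operatorname{tr}P=1$ and $\operatorname{tr}(P\Lambda)\ge0$ on the whole cone. Apply (12) to
$$B=\big[(1-\tau)P+\tau I/m\big]^{1/2},\qquad 0<\tau<1.$$
Then $\|A\|\le\sqrt{m/\tau}$, so $|\operatorname{tr}A|\le m/\sqrt\tau$. Hence
$$-\frac1K\ge(1-\tau)\operatorname{tr}(P\Lambda)+\frac\tau m\operatorname{tr}\Lambda\ge\frac{2\tau}m\operatorname{tr}A\ge-2\sqrt\tau.$$
This is impossible for small $\tau$. ∎

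Under (c), every local minimum has $B=0$, however small $\lambda$ is. Approximate minima with $\eta\le\lambda/(2K)$ satisfy $\|B\|\le2KG/\lambda$. The conclusion $B=0$ also holds for the group penalty $\lambda\|B\|$ used in [6]. Indeed, at $B\ne0$ concavity of the square root gives $\mathcal L\|B\|\le\mathcal L\|B\|^2/(2\|B\|)<0$.

For a standard Gaussian $Y$, the Ornstein–Uhlenbeck generator gives $2\lambda\|B\|\le G+\eta\|B\|$, which recovers Lemma 3.1 of [8]. A non-Gaussian example is the multivariate Student law with any scale matrix $S$ and $n>2$ degrees of freedom. Integration by parts shows that it is preserved by
$$\mathcal A=-y\cdot\nabla+\frac1{n-1}\operatorname{tr}\big[(nS+yy^T)\nabla^2\big],\qquad \Lambda=-\frac{2(n-2)}{n-1}\,I.$$

At the other extreme, suppose that no generator with some $(C_i,\gamma_i)\neq0$ preserves $\nu$. This is the case for every finitely valued driver with nonsingular covariance, as one sees by prescribing the second derivatives of $\rho$ at the atoms. For the radial unit with $\lambda=0$ and invertible $B$, the proof above shows that every neutral operator then has $\Sigma=0$ and $\mathcal LQ=0$. By Theorem 2, each such $B$ is a spurious nondegenerate minimum for some target.

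In one dimension the class in (c) is explicit. Let $\mathcal P$ consist of the Gaussian, Pearson IV (including Student) and inverse gamma laws with finite positive variance, together with their invertible affine images. The next lemma is a case of the known classification of Pearson diffusions [14].

**Lemma 2.** *Let $U$ be centered, with finite positive variance. Its law is in $\mathcal P$ if and only if it is preserved by $\beta(u)\partial_u+q(u)\partial_u^2$ for some affine $\beta$ and some nonzero polynomial $q\ge0$ on $\mathbb R$ of degree at most two. Such a generator is contracting.*

*Proof.* Testing with $u$ and $u^2$ gives $\beta=-\kappa u$ and $\kappa EU^2=Eq(U)>0$. Normalize $\kappa=1$. The law $\nu$ of $U$ satisfies $(q\nu)'=-u\nu$, so $q\nu=F(u)\,du$ with $F(u)=E[U;U>u]$. Wherever $q>0$, the density is proportional to $q^{-1}\exp(-\int u/q)$.

If $q$ has no real zero, this density is Gaussian or Pearson IV. If $q$ has a double zero $u_0$, integrability of $F/q$ forces $F(u_0\pm)=0$. Then $u_0\ne0$ is an endpoint of the support and carries no atom, and the density is of inverse gamma type. Conversely, these densities satisfy the equation by differentiation.

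Finally, if $q_*$ is the coefficient of $u^2$ in $q$, then $q_*EU^2+q(0)=EU^2$ with $q(0)>0$. Hence $\Lambda=-2(1-q_*)<0$. ∎

Adding these generators shows that (c) holds whenever $Y$ has independent entries with laws in $\mathcal P$. Outside $\mathcal P$, suitability fails already for one ordinary neuron with all its weights trained.

**Theorem 5.** *Let $Y$ have finite nonsingular covariance. Suppose that, in some linear coordinates, $Y=(U,V)$ with $U$ scalar and independent of $V$. If the law of $U$ is not in $\mathcal P$, then the unit (6) with $n=1$ has a spurious nondegenerate minimum for some stationary target independent of the driver.*

The hypothesis on $Y$ holds for any nonconstant driver of finite variance when $m=1$. It also holds for a causal linear autoregression of order less than $m$ with i.i.d. innovations of finite positive variance, taking $U$ to be the latest innovation.

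*Proof.* Center $U$ and $V$, and write $f=d+c\tanh(a\cdot X+sU+w\cdot V+b)$. We apply Theorem 2 at
$$d=b=0,\qquad c=1,\qquad a=(1,0,\dots,0),\qquad w=0,$$
with $s>0$ to be chosen. Put $z=X_1+sU$ and $k=\operatorname{sech}^2$. Then
$$\mathcal Lf=v_d+v_c\tanh z+\beta\,k(z)+q\,k'(z).$$
Here $\beta$ is affine in $(X,U,V)$, and $q\ge0$ is the block of $\Sigma$ for $(a,s,w,b)$ evaluated as a quadratic form on $(X,U,V,1)$. Let $\bar\beta$ and $\bar q\geq0$ denote their averages over $V$, and let $\mathcal L$ be neutral.

*Step 1: reduction to one variable.* As $X_1\to\pm\infty$, the average of the last two terms tends to zero by dominated convergence. Hence $v_d=v_c=0$. For $j\ge2$, the coefficient of $X_j^2$ in $\mathcal L\bar f$ is $\Sigma_{a_ja_j}E_Uk'(z)$. It must vanish for all $X_1$, so the entire row $a_j$ of $\Sigma$ is zero. The coefficient of $X_j$ in $\beta$ must then vanish too. Thus
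$$\bar\beta=\beta_0(U)+\beta_1z,\qquad \bar q=q_0(U)+q_1(U)z+q_2z^2,$$
where $\beta_1,q_2$ are constants, $\beta_0,q_1$ are affine and $q_0$ is quadratic.

The Fourier transform of $k$ is $\hat k(\zeta)=\pi\zeta/\sinh(\pi\zeta/2)$. Transforming $\mathcal L\bar f=0$ in $X_1$, at frequency $\zeta=\omega/s$, gives
$$E\,e^{i\omega U}\Big[\beta_0(U)+i\zeta q_0(U)+i\beta_1\frac{\hat k'}{\hat k}-q_1(U)\frac{(\zeta\hat k)'}{\hat k}-iq_2\frac{(\zeta\hat k)''}{\hat k}\Big]=0. \tag{13}$$

*Step 2: choice of $s$.* Call $s$ exceptional if some neutral operator has $(q_2,\beta_1)\ne(0,0)$. We show that some $s$ is not exceptional.

The three ratios in (13) are polynomials in $T_s=\coth(\pi\omega/2s)$, of degrees one, one and two, with coefficients rational in $\omega$. If $q_2=0$, then $\bar q\ge0$ forces $q_1=0$. So for exceptional $s$, (13) is a nonconstant polynomial equation in $T_s$. Its coefficients lie in $\mathbb C(\omega,\chi,\chi',\chi'')$, where $\chi(\omega)=Ee^{i\omega U}$. Its leading coefficient is $\chi$ times a nonzero rational function.

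Equation (13) for one exceptional $s$ is also a nontrivial linear differential equation for $\chi$ with meromorphic coefficients. Since $\chi(0)=1$, it follows that $\chi$ is analytic and nonzero on some interval of positive $\omega$. On this interval, every exceptional $T_s$ is algebraic over the field $\mathbb C(\omega,\chi,\chi',\chi'')$. That field has transcendence degree at most three over $\mathbb C(\omega)$.

Now take four values of $s$ with rationally independent reciprocals. The functions $e^{\pi\omega/s}$, and hence the $T_s$, are algebraically independent over $\mathbb C(\omega)$. At least one of the four values is therefore not exceptional. Fix it.

*Step 3: the criterion.* For this $s$, every neutral operator has $\beta_1=q_1=q_2=0$. Equation (13) then says that $\beta_0\partial_u+s^{-1}q_0\partial_u^2$ preserves the law of $U$. Lemma 2 gives $q_0=0$, and then $\beta_0=0$.

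Since $V$ has nonsingular covariance, $\bar q=0$ forces $\Sigma$ to be supported on the parameters $(d,c)$. Consequently $\mathcal Lf=(v_w\cdot V)\,k(z)$, and $E[f\,\mathcal Lf]=0$ because $V$ is centered and independent of $z$. The functions $1$ and $\tanh z$ are linearly independent, so (5) gives $\mathcal LQ\ge0$, strictly if $\Sigma\ne0$.

Theorem 2 yields a nondegenerate minimum, which is spurious because $s>0$. The construction following (3) realizes it with a stationary target. ∎

For $m=1$, and for i.i.d. drivers at every order, Theorems 4 and 5 form a complete dichotomy among laws of finite positive variance. If the marginal law is in $\mathcal P$, every local minimum of every weight-decayed network ignores the driver. Otherwise a single neuron can report a causal link that does not exist, and the link persists under weak penalties. Uniform, Laplace, gamma and discrete drivers all fall in the second case.

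To summarize, Theorem 1 gives the exact class of suitable linearly parametrized models, and Theorems 2 and 3 extend the analysis to trained features. The product structure of the RBF model of [4] protects it against every independent driver, even when its centers are trained. Generic networks obey the uniform bound (9) precisely for the stationary laws of contracting linear stochastic equations. As in [3,4], these statements concern population errors and independent series. They do not address a driver that depends on the target without improving its prediction.

## References

[1] C. W. J. Granger, Econometrica **37**, 424 (1969).

[2] N. Ancona, D. Marinazzo and S. Stramaglia, Phys. Rev. E **70**, 056221 (2004).

[3] N. Ancona and S. Stramaglia, Neural Comput. **18**, 749 (2006); cond-mat/0502511.

[4] D. Marinazzo, M. Pellicoro and S. Stramaglia, Phys. Rev. E **73**, 066216 (2006); cond-mat/0602183.

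[5] D. Marinazzo, M. Pellicoro and S. Stramaglia, Phys. Rev. Lett. **100**, 144103 (2008).

[6] A. Tank, I. Covert, N. Foti, A. Shojaie and E. Fox, *Neural Granger causality*, arXiv:1802.05842.

[7] A. Mousavi-Hosseini, S. Park, M. Girotti, I. Mitliagkas and M. A. Erdogdu, *Neural networks efficiently learn low-dimensional representations with SGD*, ICLR (2023).

[8] N. Tsikouras, Y. Pantis, I. Mitliagkas and C. Tzamos, *A derandomization framework for structure discovery: applications in neural networks and beyond*, arXiv:2510.19382.

[9] F. Ruan, K. Liu and M. I. Jordan, *A compositional kernel model for feature learning*, arXiv:2509.14158.

[10] A. N. Livšic, Math. Notes **10**, 758 (1971).

[11] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970).

[12] T. Ding, D. Li and R. Sun, *Sub-optimal local minima exist for neural networks with almost all non-linear activations*, arXiv:1911.01413.

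[13] S. A. Amitsur, Trans. Amer. Math. Soc. **114**, 210 (1965); M. Brešar and P. Šemrl, Trans. Amer. Math. Soc. **351**, 1257 (1999).

[14] J. L. Forman and M. Sørensen, Scand. J. Stat. **35**, 438 (2008).
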